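\documentclass[10pt,reqno]{amsart}
\usepackage{amsmath,amssymb,geometry}
\usepackage{hyperref}

\newcommand{\C}{\mathbb{C}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cX}{\mathcal{X}}
\newcommand{\NA}{\mathrm{NA}}
\newcommand{\HNA}{\mathcal{H}^{\NA}}
\newcommand{\Xdiv}{X^{\mathrm{div}}}
\newcommand{\e}{\varepsilon}
\newcommand{\f}{\varphi}
\newcommand{\la}{\lambda}
\newcommand{\om}{\omega}
\DeclareMathOperator{\opD}{D}
\DeclareMathOperator{\opE}{E}
\DeclareMathOperator{\opJ}{J}
\DeclareMathOperator{\opL}{L}
\DeclareMathOperator{\MA}{MA}
\DeclareMathOperator{\PSH}{PSH}
\DeclareMathOperator{\Ric}{Ric}
\DeclareMathOperator{\ord}{ord}

\numberwithin{equation}{section}
\newtheorem{prop}{Proposition}[section]
\newtheorem{thm}[prop]{Theorem}
\newtheorem{lem}[prop]{Lemma}
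\newtheorem{cor}[prop]{Corollary}
\newtheorem{defi}[prop]{Definition}
\newtheorem*{thmA}{Theorem A}
\newtheorem*{thmB}{Theorem B}

\begin{document}

\title{The uniform Yau--Tian--Donaldson theorem by averaging envelopes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the theorem of Berman, Boucksom and Jonsson relating twisted K\"ahler--Einstein currents to Ding-stability, for an arbitrary semipositive klt twist. The main step bounds a K\"ahler potential from below by its Monge--Amp\`ere energy plus an average of finitely many envelopes. These averages stay in a compact set, and stability bounds the Lelong numbers on that set. The proof uses no geodesics, K-energy, Bergman kernel asymptotics, stability thresholds or non-Archimedean pluripotential theory.
\end{abstract}

\maketitle

\setcounter{tocdepth}{1}
\tableofcontents

\section*{Introduction}

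A Fano manifold carries a K\"ahler--Einstein metric exactly when it is K-polystable~\cite{CDS,Tian}. The first proofs of existence went through Gromov--Hausdorff limits. Berman, Boucksom and Jonsson~\cite{BBJ} then proved a uniform version by pluripotential theory, allowing a singular twisting current, and shorter routes to the existence part were found by K.~Zhang~\cite{Zha} and Darvas--Zhang~\cite{DZ1,DZ2}. In this paper we derive both directions of the main theorem of~\cite{BBJ}, with stability defined by test configurations, from one elementary statement about plurisubharmonic (psh) envelopes.

\subsection*{Main results}
Let $X$ be a connected projective manifold and $L$ an ample $\Q$-line bundle. A closed $(1,1)$-current $\theta$ is \emph{klt} if it differs by a smooth form from $dd^c\chi$, where $\chi$ is quasi-psh and $e^{-2\chi}\in L^1$. When $c_1(X)-[\theta]=c_1(L)$, a \emph{$\theta$-twisted K\"ahler--Einstein current} is a finite energy solution $\om\in c_1(L)$ of
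\begin{equation}
\Ric(\om)=\om+\theta.\tag{TKE}
\end{equation}

\begin{thmA}
Let $\theta$ be a klt current with $c_1(X)-[\theta]=c_1(L)$.
\begin{itemize}
\item[(i)] Suppose $\theta\ge0$. If \textup{(TKE)} has a solution, then $(X,L)$ is Ding-semistable with respect to $\theta$. If it has exactly one, then $(X,L)$ is uniformly Ding-stable with respect to $\theta$.
\item[(ii)] If $(X,L)$ is uniformly Ding-stable with respect to $\theta$, then \textup{(TKE)} has a solution.
\end{itemize}
\end{thmA}

This is~\cite[Theorem A]{BBJ}, where $\theta\ge0$ is assumed in (ii) as well. That this assumption can be dropped is known from~\cite{Zha} combined with~\cite[Theorem 7.3]{BBJ}.

Fix a K\"ahler form $\om_0\in c_1(L)$. Write $\PSH$ for the space of $\om_0$-psh functions, $\cC$ for the continuous ones, and $\opE$ for the Monge--Amp\`ere energy. By a \emph{flag of length $N$ at $b\in\cC$} we mean a chain $\psi_0\le\psi_1\le\dots\le\psi_N=b$ in $\PSH$, with $\sup_X(\psi_0-b)=0$, such that
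\begin{equation}\label{equ:flag}
\opE\Big(\max_{0\le i\le N}\{\psi_i+a_i\}\Big)\ge\opE(b)+\frac{a_1+\dots+a_N}{N}
\quad\text{for all }a_0,\dots,a_N\in\R.\tag{F}
\end{equation}
Our main tool is the following.

\begin{thmB}
Let $b,u\in\cC$ satisfy $\sup_X(u-b)=0$, and let $N\ge1$. There exist a flag $u=\psi_0\le\dots\le\psi_N=b$ of continuous functions and numbers $0=\la_0\ge\dots\ge\la_N=\inf_X(u-b)$ such that
$$
\psi_i+\la_i\le u\ \text{ for all }i,\qquad\text{and}\qquad
\opE(u)-\opE(b)\le\frac{\la_0+\dots+\la_{N-1}}{N}.
$$
\end{thmB}

The proof takes about a page. It rests on the concavity of $\opE$ and on the fact that the Monge--Amp\`ere measure of an envelope lives on the contact set.

\subsection*{Flags and coercivity}
Existence in Theorem A reduces, as usual, to an upper bound for $\int e^{-2(u+\chi)}$ in terms of $\opE(u)$. Taking $b=0$ in Theorem B and averaging over $i$ gives the pointwise inequality
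$$
u-\opE(u)\ge\frac{\psi_0+\dots+\psi_{N-1}}{N}.
$$
Since $\opE$ is upper semicontinuous, flags of given length form a compact set. By the Demailly--Koll\'ar theorem, it is therefore enough to study integrability for one (possibly singular) flag at a time, and this is a question about the numbers $v(\psi_i)$, for $v$ a divisorial valuation. Stability answers it directly. By~\eqref{equ:flag}, the slope of $\opE$ along the ray $\max_i\{\psi_i+t\,v(\psi_i)\}$ is at least $N^{-1}\sum_{i\ge1}v(\psi_i)$, and this ray becomes a test configuration once the $\psi_i$ are approximated by logarithms of sections.

For (i), we take for $b$ the potential of the K\"ahler--Einstein current. The explicit path $\max_i\{\psi_i+t\la_i\}$ joins $b$ to $u$, and it can be used in place of a geodesic.

\subsection*{Relation to earlier work}
The proof in~\cite{BBJ} constructs a destabilizing geodesic ray, using the convexity of the K-energy, compactness under entropy bounds and the Darvas metric. It then approximates the ray by means of multiplier ideals on $X\times\C$.

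The simplest earlier existence proof that we know is Zhang's~\cite{Zha}. It combines Chen's geodesics, Berndtsson's positivity of direct images, Tian's Bergman kernel asymptotics, the finite-dimensional theorem of Rubinstein--Tian--Zhang~\cite{RTZ} (which relies on~\cite{DK}), and the convergence $\delta_m\to\delta$ of stability thresholds~\cite{BlJ}. Its hypothesis is $\delta>1$. To reach Theorem A~(ii) one must also deduce $\delta>1$ from uniform Ding-stability, which is done in~\cite[\S7]{BBJ} by solving a non-Archimedean Monge--Amp\`ere equation.

Of these ingredients, our proof of (ii) keeps only~\cite{DK}. It also uses Demailly approximation on $X$ and log resolutions, both of which already underlie~\cite{DK}. It shares with the earlier proofs the openness theorem and the variational fact that coercivity implies existence. Part (i) needs in addition the rank one case of Berndtsson's theorem and Ko{\l}odziej's continuity theorem. No lemma or theorem of~\cite{BBJ} is used.

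Several of the ideas below come from elsewhere. Our envelopes are the Legendre transforms of the geodesic from $b$ to $u$, and their relation to the energy goes back to~\cite{RWN,Dar,DR1}. Darvas and Zhang used Legendre transforms of rays to prove existence when $\delta>1$~\cite{DZ1}. The work closest to ours is their recent paper~\cite{DZ2}, which applies the Demailly--Koll\'ar theorem to the Legendre transforms of a sequence of geodesic segments. There the outcome is a destabilizing geodesic ray, which is handled by the slope formulas of~\cite{DZ1}. The results of~\cite{DZ1,DZ2} cover big classes and singular spaces, which we do not treat. The average of a flag imitates the basis type divisors of Fujita--Odaka~\cite{FO}, and the use of~\cite{DK} on a compact family of such divisors is from~\cite{RTZ}. What appears to be new is the closed condition~\eqref{equ:flag}, together with Theorem B. They allow us to work with finitely many functions on $X$, and to pass from these to test configurations without introducing $\delta$.

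The uniqueness of the solution in (ii) for general $\theta\ge0$ is not part of Theorem A; it was recently proved in~\cite{LSWZ}.

\subsection*{Organization of the paper}
\begin{itemize}
\item Sections~\ref{sec:prelim} and~\ref{sec:val} state the standard results that we use, and recall why coercivity implies stability.
\item Section~\ref{sec:flags} proves Theorem B.
\item Section~\ref{sec:exist} proves Theorem A~(ii).
\item Section~\ref{sec:converse} proves Theorem A~(i).
\end{itemize}

\section{Energy, envelopes and the Ding functional}\label{sec:prelim}

Throughout the paper, $X$, $L$ and $\theta$ are as in Theorem A; we assume $\theta\ge0$ only in Section~\ref{sec:converse}. Set $n=\dim X$, $V=(L^n)$ and $dd^c=\frac{i}{\pi}\partial\bar\partial$. Fix a Hermitian metric on $L$ with curvature $\om_0$, so that $m^{-1}\log|s|\in\PSH$ for each nonzero $s\in H^0(X,mL)$. Lebesgue spaces are taken with respect to $\om_0^n$.

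\subsection{Energy and envelopes}
We give $\PSH$ the $L^1$-topology. For $u\in\cC$, put $\om_u=\om_0+dd^cu$, $\MA(u)=V^{-1}\om_u^n$ and
\begin{equation}\label{equ:E}
\opE(u)=\frac{1}{(n+1)V}\sum_{j=0}^n\int_Xu\,\om_u^j\wedge\om_0^{n-j}.
\end{equation}
For a function $g$ on $X$, let $P(g)=\sup\{u\in\PSH\mid u\le g\}$. The following facts are standard; see~\cite{BT,BBGZ,GZ}.

\begin{itemize}
\item[(P1)] Every $u\in\PSH$ is a decreasing limit of functions in $\cC$. For $b\in\cC$, the set $\PSH_b:=\{u\in\PSH\mid\sup_X(u-b)=0\}$ is compact.
\item[(P2)] The energy extends to a nondecreasing, upper semicontinuous map $\opE\colon\PSH\to[-\infty,\infty)$ with $\opE(u+c)=\opE(u)+c$ for $c\in\R$. The operator $\MA$ extends to $\cE^1:=\{\opE>-\infty\}$, and functions in $\cE^1$ have zero Lelong numbers.
\item[(P3)] For $u,w\in\cC$ we have $\int(w-u)\MA(w)\le\opE(w)-\opE(u)\le\int(w-u)\MA(u)$.
\item[(P4)] If $g\in C^0(X)$, then $P(g)\in\cC$, and $\MA(P(g))$ is carried by $\{P(g)=g\}$.
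\item[(P5)] If $u\in\cE^1$ and $g\in C^0(X)$, then $P(u+tg)\in\cE^1$ for $t\in\R$, and $\frac{d}{dt}\big|_{t=0}\opE(P(u+tg))=\int g\MA(u)$.
\end{itemize}
By (P1)--(P3), $\opE(w)\le\int w\MA(0)\le\sup_Xw$ for every $w\in\PSH$.

\subsection{Integrability}
Write $\theta=\Ric(\om_0)-\om_0+dd^c\chi$, with $\chi$ quasi-psh and normalized so that $\mu:=e^{-2\chi}\om_0^n$ has mass one. For $g$ measurable and bounded above, set
$$
\opL_\theta(g)=-\tfrac12\log\int_Xe^{-2g}\mu\in[-\infty,\infty).
$$
This functional is nondecreasing, commutes with the addition of constants, and vanishes at $0$. It is concave by H\"older's inequality.

The first assertion below is the openness theorem~\cite{Bernop,GuZh}. Given the first, the second is~\cite[Theorem 0.2]{DK}.

\begin{thm}\label{thm:DK}
Let $k>0$, and let $\rho$ be a $k\om_0$-psh function with $e^{-2\rho}\in L^1$. Then $e^{-2\rho}\in L^p$ for some $p>1$. If $k\om_0$-psh functions $\rho_j$ tend to $\rho$ in $L^1$, then $e^{-2\rho_j}\to e^{-2\rho}$ in $L^1$.
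\end{thm}

We fix once and for all $p>1$ with $e^{-2\chi}\in L^p$.

\begin{cor}\label{cor:cont}
For $c>0$, the function $u\mapsto\opL_\theta(cu)$ on $\PSH$ is continuous at each point where it is finite. It is finite on $\cE^1$.
\end{cor}
\begin{proof}
For continuity, apply Theorem~\ref{thm:DK} to $\rho=\chi+cu$. If $u\in\cE^1$, then $e^{-u}\in L^q$ for all $q<\infty$, by (P2) and Skoda's integrability theorem, so $e^{-2(\chi+cu)}\in L^1$ by H\"older's inequality.
\end{proof}

\subsection{Coercivity and existence}
For $u\in\cE^1$, the equation $\Ric(\om_u)=\om_u+\theta$ means that $\MA(u)=e^{-2g}\om_0^n$ with $g\in L^1$ and $\Ric(\om_0)+dd^cg=\om_u+\theta$. The last condition says that $g-u-\chi$ is constant, so (TKE) is equivalent to
\begin{equation}\label{equ:MA}
\MA(u)=e^{2(\opL_\theta(u)-u)}\mu.
\end{equation}
On $\cE^1$, define the \emph{Ding functional} $\opD_\theta=\opL_\theta-\opE$, and put $\opJ(u)=\sup_Xu-\opE(u)$. We call $\opD_\theta$ \emph{coercive} if $\opD_\theta\ge\e\opJ-C$ for some $\e,C>0$. Both $\opD_\theta$ and $\opJ$ are translation invariant and continuous along decreasing sequences. By (P1), any inequality $\opD_\theta\ge\e\opJ-C$ with $\e\ge0$ may thus be checked on $\cC\cap\PSH_b$, for any fixed $b\in\cC$.

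The next result is from~\cite{BBGZ,BBEGZ}; we recall the argument.

\begin{prop}\label{prop:var}
Every minimizer of $\opD_\theta$ on $\cE^1$ solves~\eqref{equ:MA}. If $\opD_\theta$ is coercive, it has a minimizer.
\end{prop}
\begin{proof}
If $u$ is a minimizer and $g\in C^0(X)$, then
$$
\opL_\theta(u+tg)-\opE(P(u+tg))\ge\opD_\theta(P(u+tg))\ge\opD_\theta(u),
$$
with equality at $t=0$. Differentiating there with (P5) gives~\eqref{equ:MA}. If $\opD_\theta$ is coercive, a minimizing sequence in $\PSH_0$ stays in a compact set $\PSH_0\cap\{\opE\ge-C\}$. On this set $\opD_\theta$ is lower semicontinuous, by (P2) and Corollary~\ref{cor:cont}.
\end{proof}

\section{Valuations and test configurations}\label{sec:val}

The material in this section is known. We include the short proofs.

\subsection{Lelong numbers}
Let $\Xdiv$ be the set of valuations $v=c\ord_F$, where $c\in\Q_{\ge0}$ and $F$ is a prime divisor on a smooth projective birational model $\pi\colon Y\to X$. The case $c=0$ is the trivial valuation. For $\rho$ quasi-psh, $v(\rho)\ge0$ denotes $c$ times the generic Lelong number of $\rho\circ\pi$ along $F$. It is additive, positively homogeneous and nonincreasing in $\rho$, and it takes maxima to minima. The log discrepancies are
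$$
A_X(v)=c\,(1+\ord_FK_{Y/X}),\qquad A_\theta(v)=A_X(v)-v(\chi).
$$
In coordinates near a general point of $F=\{z_1=0\}$, we have
\begin{equation}\label{equ:local}
\rho\circ\pi\le\ord_F(\rho)\log|z_1|+O(1),\qquad
\pi^*\om_0^n\asymp|z_1|^{2A_X(\ord_F)-2}\,|dz|^2,
\end{equation}
where $|dz|^2$ is Lebesgue measure. Hence, for a nonzero section $s$ of a Hermitian line bundle,
\begin{equation}\label{equ:easy}
|s|^2e^{-2\rho}\in L^1\ \Longrightarrow\ v(\rho)\le v(s)+A_X(v).
\end{equation}
In particular $v(\chi)\le p^{-1}A_X(v)$.

\subsection{Approximation by sections}
We use the Ohsawa--Takegoshi theorem in the following form, see~\cite{Dem}. There are $m_0\ge1$ and $C>0$, with $m_0L$ a line bundle, such that whenever $kL$ is a line bundle, $\rho$ is $k\om_0$-psh and $x\in X$, some $s\in H^0(X,(k+m_0)L)$ satisfies
$$
|s(x)|=e^{\rho(x)}\qquad\text{and}\qquad\|s\|^2:=\int_X|s|^2e^{-2\rho}\om_0^n\le C.
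$$
Following Demailly, take an orthonormal basis $(s_j)$ of the space of sections of finite norm. Expanding $s$ in this basis gives $\rho\le\max_j\log|s_j|+O(1)$. After multiplying the $s_j$ by a constant, the function $\widehat\rho:=\max_j\log|s_j|$ thus satisfies
\begin{equation}\label{equ:Dem}
\rho\le\widehat\rho,\qquad e^{2(\widehat\rho-\rho)}\in L^1,\qquad
v(\widehat\rho\,)\le v(\rho)\le v(\widehat\rho\,)+A_X(v),
\end{equation}
where the last inequality comes from~\eqref{equ:easy}.

Call $w\in\PSH$ \emph{algebraic} if $w=m^{-1}\max_j\log|s_j|$ for some $m$ and finitely many nonzero $s_j\in H^0(X,mL)$. Part (b) below is a case of the valuative criterion of~\cite{BFJ}.

\begin{lem}\label{lem:approx}
Let $\psi\in\PSH$ with $\psi\le0$.
\begin{itemize}
\item[(a)] Given $v\in\Xdiv$ and $a<v(\psi)$, there is an algebraic $w\ge\psi$ with $v(w)\ge a$.
\item[(b)] If $v(\psi)\le A_\theta(v)$ for all $v\in\Xdiv$, then $\opL_\theta(\gamma\psi)>-\infty$ for all $\gamma\in(0,1)$.
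\end{itemize}
\end{lem}
\begin{proof}
(a) Apply~\eqref{equ:Dem} to $\rho=k\psi$, and set $w=\widehat\rho/(k+m_0)$. Then $w\ge\frac{k}{k+m_0}\psi\ge\psi$, and $v(w)\ge(kv(\psi)-A_X(v))/(k+m_0)\ge a$ for $k$ large.

(b) The function $\rho=\chi+\gamma\psi$ satisfies
$$
v(\rho)\le\gamma A_X(v)+(1-\gamma)v(\chi)\le\kappa A_X(v),\qquad\kappa:=\gamma+(1-\gamma)/p<1.
$$
Choose $m\ge2$ such that $q:=m/(m-1)<1/\kappa$, and put $\rho'=m^{-1}\widehat{m\rho}$. Then $q\,v(\rho')<A_X(v)$ for all nontrivial $v$. On a log resolution of the base ideal of the sections defining $\rho'$, the measure $e^{-2q\rho'}\om_0^n$ is therefore locally comparable to $\prod_i|z_i|^{2c_i}|dz|^2$ with all $c_i>-1$. Thus $e^{-2\rho'}\in L^q$. Since $e^{2(\rho'-\rho)}\in L^m$ by~\eqref{equ:Dem}, H\"older's inequality gives $e^{-2\rho}\in L^1$.
\end{proof}

\subsection{Ding-stability}
We use the description of test configurations by blowups~\cite{Oda,BHJ1}. Take nonzero sections $s_1,\dots,s_r\in H^0(X,mL)$ without common zeros, and $a_1,\dots,a_r\in\Q$. Passing to powers of the $s_j$, assume $ma_j\in\Z$, and set $a=\max_ja_j$. The sections $\tau^{m(a-a_j)}s_j$ define an ideal on $X\times\C$, cosupported on $\{\tau=0\}$. Let $\cX\to X\times\mathbb P^1$ be its normalized blowup, on which the ideal becomes $\mathcal O(-G)$, and let $\cL=L-m^{-1}G+a\cX_0$. Then $(\cX,\cL)$ is a compactified semiample test configuration, and the ample models of such pairs are exactly the normal, ample test configurations for $(X,L)$. The associated function on $\Xdiv$ is $\f(v)=\max_j\{a_j-m^{-1}v(s_j)\}$.

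Grouping the sections, the set $\HNA$ of all these functions consists of the
\begin{equation}\label{equ:HNA}
\f(v)=\max_i\{a_i-v(w_i)\},
\end{equation}
where the $w_i$ are finitely many algebraic functions with $\max_iw_i$ bounded, and $a_i\in\Q$. Note that $\sup\f=\max_ia_i$ is the value at the trivial valuation. One sets
$$
\opE^{\NA}(\f)=\frac{(\cL^{n+1})}{(n+1)V},\qquad
\opJ^{\NA}(\f)=\sup\f-\opE^{\NA}(\f),\qquad
\opD^{\NA}_\theta(\f)=\inf_{\Xdiv}(A_\theta+\f)-\opE^{\NA}(\f).
$$

\begin{defi}[{\cite[\S3.3]{BBJ}}]
With respect to $\theta$, the pair $(X,L)$ is \emph{Ding-semistable} if $\opD^{\NA}_\theta\ge0$ on $\HNA$, and \emph{uniformly Ding-stable} if $\opD^{\NA}_\theta\ge\e\opJ^{\NA}$ there for some $\e>0$.
\end{defi}

\begin{lem}\label{lem:slope}
Let $\f$ be as in~\eqref{equ:HNA}, and $U_t=\max_i\{w_i+ta_i\}\in\cC$. As $t\to+\infty$:
\begin{itemize}
\item[(a)] $t^{-1}\opE(U_t)\to\opE^{\NA}(\f)$ and $t^{-1}\opJ(U_t)\to\opJ^{\NA}(\f)$; in particular $\opJ^{\NA}\ge0$;
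\item[(b)] $\opL_\theta(U_t)\le t\,(A_\theta(v)+\f(v))+O(1)$ for each $v\in\Xdiv$.
\end{itemize}
\end{lem}
\begin{proof}
Part (a) is contained in~\cite[Theorem 3.6]{BHJ2}, and is seen as follows. Up to a bounded error, $U_t$ equals $\frac1{2m}\log\sum_je^{2mta_j}|s_j|^2$, in the notation above. Multiply this by a smooth function of $t$ equal to $0$ for $t\le0$ and to $1$ for $t\ge1$, and call the result $\tilde U_t$. With $t=-\log|\tau|$, it defines a smooth metric on the pullback of $\cL$ to a resolution of $\cX$, with curvature $\Omega$, say. Over $\C^*$, the fiber integral of $\Omega^{n+1}$ is $(n+1)V\,dd^c_\tau\opE(\tilde U_t)$, with $\opE$ given by~\eqref{equ:E}. Integrating over $\C^*$ yields $\opE^{\NA}(\f)=\lim_{t\to\infty}\frac{d}{dt}\opE(\tilde U_t)$. Since $\sup_XU_t=t\sup\f+O(1)$, this proves (a).

For trivial $v$, (b) follows from $\opL_\theta(U_t)\le\sup_XU_t$. Let $v=c\ord_F$ with $c>0$. In a small polydisc where~\eqref{equ:local} holds for $\chi$ and all $w_i$, consider the region $e^{-ct}\le|z_1|\le2e^{-ct}$. Its volume for $\pi^*\om_0^n$ is comparable to $e^{-2tA_X(v)}$, and on it $(U_t+\chi)\circ\pi\le t(\f(v)-v(\chi))+O(1)$. Integrating $e^{-2(U_t+\chi)}$ over this region gives (b).
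\end{proof}

\begin{cor}\label{cor:easy}
If $\opD_\theta\ge\e\opJ-C$ on $\cE^1$, with $\e\ge0$, then $\opD^{\NA}_\theta\ge\e\opJ^{\NA}$ on $\HNA$.
\end{cor}
\begin{proof}
Evaluate at $U_t$, divide by $t$, let $t\to\infty$, and take the infimum over $v$.
\end{proof}

\section{Flags of psh functions}\label{sec:flags}

This section proves Theorem B. It uses only (P1)--(P4).

\subsection{Compactness}

\begin{lem}\label{lem:compact}
The flags of length $N$ at $b$ form a compact subset of $\PSH^{N+1}$.
\end{lem}
\begin{proof}
All members of a flag lie in the compact set $\PSH_b$. The conditions $\psi_i\le\psi_{i+1}$ and $\psi_N=b$ are closed. So is~\eqref{equ:flag}, since the maximum is continuous in $L^1$ and $\opE$ is upper semicontinuous.
\end{proof}

\subsection{Envelopes and their contact mass}
Let $b,u$ be as in Theorem B, and put $\ell=\inf_X(u-b)\le0$. For $\la\in\R$ define
$$
u^\la=P(\min\{u,b+\la\}),\qquad\psi^\la=u^\la-\la,\qquad f(\la)=\opE(u^\la).
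$$
By (P4), $u^\la\in\cC$. From the definition we get $\psi^\la\le b$, $\psi^\la+\la\le u$, and
\begin{equation}\label{equ:Lip}
u^\la\le u^{\la+h}\le u^\la+h\qquad\text{for }h>0.
\end{equation}
Thus $f$ is continuous, and $\la\mapsto\psi^\la$ is nonincreasing and $1$-Lipschitz for the sup norm. Moreover $u^\la=u$ for $\la\ge0$, while $u^\la=b+\la$ for $\la\le\ell$.

\begin{lem}\label{lem:contact}
For $\la\in\R$, $h,c>0$ and $w\in\cC$ with $w\le b$, we have
$$
\frac{f(\la+h)-f(\la)}{h}\le\frac{\opE(\max\{w,\psi^\la+c\})-\opE(w)}{c}.
$$
\end{lem}
\begin{proof}
Let $K=\{\psi^\la=b\}$ and $\nu=\MA(\psi^\la)=\MA(u^\la)$. We show that $\nu(K)$ lies between the two sides.

By (P4), $\nu$ is carried by $K\cup\{u^\la=u\}$. The function $u^{\la+h}-u^\la$ is at most $h$, and it vanishes on $\{u^\la=u\}$. Hence (P3) gives
$$
f(\la+h)-f(\la)\le\int(u^{\la+h}-u^\la)\,\nu\le h\,\nu(K).
$$
Next set $W=\max\{w,\psi^\la+c\}$. Then $W-w\ge0$ on $X$, and $W-w\ge c$ on $K$. The open set $\{\psi^\la+c>w\}$ contains $K$, and $\MA(W)=\nu$ on it. By (P3) again,
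\[
\opE(W)-\opE(w)\ge\int(W-w)\MA(W)\ge c\,\nu(K).\qedhere
\]
\end{proof}

\subsection{Proof of Theorem B}
The function $f$ has slope $1$ on $(-\infty,\ell]$ and is constant on $[0,\infty)$. For $0\le i\le N$ we can thus choose $\la_i\in[\ell,0]$ at which
$$
\la\longmapsto f(\la)-\tfrac iN\la
$$
attains its maximum over $\R$. Since $f(\la)\le\min\{\opE(u),\opE(b)+\la\}$, we may take $\la_0=0$ and $\la_N=\ell$. Maximality gives, for $i<N$,
$$
\tfrac iN(\la_i-\la_{i+1})\le f(\la_i)-f(\la_{i+1})\le\tfrac{i+1}N(\la_i-\la_{i+1}).
$$
In particular $\la_i\ge\la_{i+1}$. Summing the right-hand inequalities yields
$$
\opE(u)-\opE(b)-\la_N=f(\la_0)-f(\la_N)\le\frac{\la_0+\dots+\la_{N-1}}N-\la_N,
$$
which is the required bound on the energy. Put $\psi_i=\psi^{\la_i}$. Then $u=\psi_0\le\dots\le\psi_N=b$ and $\psi_i+\la_i\le u$, so only~\eqref{equ:flag} remains to be proved.

By maximality, $f(\la_i)-f(\la_i-h)\ge ih/N$ for $h>0$. Applying Lemma~\ref{lem:contact} at $\la=\la_i-h$ and letting $h\to0$, we get
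\begin{equation}\label{equ:step}
\opE(\max\{w,\psi_i+c\})-\opE(w)\ge\tfrac iN\,c
\qquad\text{for all }c\ge0\text{ and all }w\in\cC\text{ with }w\le b.
\end{equation}
Now let $a_0,\dots,a_N\in\R$. As the $\psi_i$ increase, replacing each $a_i$ by $\max_{j\ge i}a_j$ leaves the left-hand side of~\eqref{equ:flag} unchanged, and it does not decrease the right-hand side. We may therefore assume $a_0\ge\dots\ge a_N$. Set $W_i=\max_{j\ge i}\{\psi_j+a_j\}$, so that $W_i\le b+a_i$, with equality for $i=N$. By~\eqref{equ:step} with $w=W_{i+1}-a_{i+1}$ and $c=a_i-a_{i+1}$,
$$
\opE(W_i)-\opE(W_{i+1})\ge\tfrac iN(a_i-a_{i+1}).
$$
Summing over $i$, we conclude that
$$
\opE(W_0)\ge\opE(b)+a_N+\sum_{i=0}^{N-1}\tfrac iN(a_i-a_{i+1})=\opE(b)+\frac{a_1+\dots+a_N}N,
$$
which is~\eqref{equ:flag}.\qed

\section{From Ding-stability to twisted K\"ahler--Einstein currents}\label{sec:exist}

In this section all flags are at $b=0$. By Proposition~\ref{prop:var}, Theorem A~(ii) follows from the next result.

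\begin{thm}\label{thm:coer}
If $(X,L)$ is uniformly Ding-stable with respect to $\theta$, then $\opD_\theta$ is coercive.
\end{thm}

\subsection{Lelong numbers of a flag}
Since $\opJ^{\NA}\ge0$, we may assume that $\opD^{\NA}_\theta\ge\e\opJ^{\NA}$ with $\e\in(0,1)$. Explicitly,
\begin{equation}\label{equ:stab}
A_\theta(v)+\f(v)\ge\e\sup\f+(1-\e)\opE^{\NA}(\f)
\qquad\text{for }\f\in\HNA,\ v\in\Xdiv.
\end{equation}
To a flag $(\psi_i)$ of length $N$ we attach the weighted average
$$
\Psi=\e\,\psi_0+(1-\e)\,\frac{\psi_1+\dots+\psi_N}{N}\in\PSH.
$$

\begin{lem}\label{lem:lc}
For every flag and every $v\in\Xdiv$, we have $v(\Psi)\le A_\theta(v)$.
\end{lem}
\begin{proof}
Pick rational numbers $a_i<v(\psi_i)$. By Lemma~\ref{lem:approx}~(a) there are algebraic $w_i\ge\psi_i$ with $v(w_i)\ge a_i$. Since $w_N\ge0$, the function $\max_iw_i$ is bounded, so~\eqref{equ:HNA} defines $\f\in\HNA$. It satisfies $\f(v)\le0$ and $\sup\f\ge a_0$. By~\eqref{equ:flag},
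$$
\opE\big(\max_i\{w_i+ta_i\}\big)\ge\opE\big(\max_i\{\psi_i+ta_i\}\big)\ge t\,\frac{a_1+\dots+a_N}N,
$$
so $\opE^{\NA}(\f)\ge(a_1+\dots+a_N)/N$ by Lemma~\ref{lem:slope}~(a). Now~\eqref{equ:stab} gives
$$
A_\theta(v)\ge\e a_0+(1-\e)\frac{a_1+\dots+a_N}N,
$$
and we let $a_i\to v(\psi_i)$.
\end{proof}

\subsection{A rough Moser--Trudinger inequality}
To absorb an error of order $1/N$ we need the following estimate, which does not involve stability. Inequalities of this type are due to Berman--Berndtsson~\cite{BB}; here it is a quick consequence of Theorem B.

\begin{lem}\label{lem:rough}
There is $M\ge1$ such that $\opL_\theta(2u)\ge M\opE(u)-1$ for all $u\in\cC\cap\PSH_0$.
\end{lem}
\begin{proof}
For a flag of length $N$, condition~\eqref{equ:flag} with $(a_i)=(0,\dots,0,-1)$ gives
$$
\int\max\{\psi_{N-1},-1\}\MA(0)\ge\opE(\max\{\psi_{N-1},-1\})\ge-1/N.
$$
Hence, along any sequence of flags with lengths $N\to\infty$, the functions $\psi_{N-1}\in\PSH_0$ tend to $0$ in measure, and so in $L^1$ by (P1). By Corollary~\ref{cor:cont}, there is thus an $N$ such that $\opL_\theta(2\psi_{N-1})\ge-1$ for all flags of length $N$. Apply Theorem B to $u$ with this $N$. All $\la_i$ are nonpositive, so $\la_{N-1}\ge\la_0+\dots+\la_{N-1}\ge N\opE(u)$. Therefore $u\ge\psi_{N-1}+N\opE(u)$, and we can take $M=2N$.
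\end{proof}

\subsection{Proof of Theorem~\ref{thm:coer}}
Fix an integer $N\ge4M/\e$, and put $\gamma=1-1/N$. By Lemmas~\ref{lem:lc} and~\ref{lem:approx}~(b), $\opL_\theta(\gamma\Psi)$ is finite for each flag of length $N$. It then depends continuously on the flag, by Corollary~\ref{cor:cont}. Lemma~\ref{lem:compact} thus provides $C>0$ such that
\begin{equation}\label{equ:unif}
\opL_\theta(\gamma\Psi)\ge-C\qquad\text{for all flags of length }N.
\end{equation}
Let $u\in\cC\cap\PSH_0$, so that $u\le0$ and $\opE(u)\le0$. Take $(\psi_i)$ and $(\la_i)$ from Theorem B. Since $\psi_N=0$ and $\la_0=0$,
$$
\frac1N\sum_{i=1}^N\psi_i\le\frac1N\sum_{i=1}^{N-1}(u-\la_i)\le\gamma u-\opE(u).
$$
As $\psi_0=u\le\gamma u$, it follows that $\gamma u\ge\Psi+(1-\e)\opE(u)$. Multiplying by $\gamma$ and using~\eqref{equ:unif}, we obtain
$$
\opL_\theta(\gamma^2u)\ge(1-\e)\opE(u)-C.
$$
Finally write $1=(1-\eta)\gamma^2+2\eta$, where $\eta=(1-\gamma^2)/(2-\gamma^2)$ satisfies $0<\eta\le2/N\le\e/(2M)$. The concavity of $\opL_\theta$ and Lemma~\ref{lem:rough} give
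$$
\opL_\theta(u)\ge(1-\eta)\opL_\theta(\gamma^2u)+\eta\opL_\theta(2u)
\ge(1-\e+\eta M)\opE(u)-C-1
\ge\big(1-\tfrac\e2\big)\opE(u)-C-1.
$$
Since $\opJ(u)=-\opE(u)$, this says that $\opD_\theta(u)\ge\frac\e2\opJ(u)-C-1$.\qed

\section{From twisted K\"ahler--Einstein currents to Ding-stability}\label{sec:converse}

We now assume $\theta\ge0$. By Corollary~\ref{cor:easy}, Theorem A~(i) follows from the next result.

\begin{thm}\label{thm:converse}
If $b\in\cE^1$ solves~\eqref{equ:MA}, then $b$ minimizes $\opD_\theta$. If the solution is moreover unique up to constants, then $\opD_\theta$ is coercive.
\end{thm}

The argument for the first assertion is Berndtsson's~\cite{Bern}. For the second we follow the scheme of Darvas--Rubinstein~\cite{DR2}, applied to the Ding functional as in~\cite{DZ1,DeRe}. In both, Theorem B takes the place of geodesics.

\subsection{Interpolating paths}
We need two further known results.
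\begin{itemize}
\item[(K)] If $b\in\cE^1$ and $\MA(b)$ has a density in $L^q$ for some $q>1$, then $b$ is continuous. This is Ko{\l}odziej's theorem~\cite{Kol}, together with uniqueness for the Monge--Amp\`ere equation in $\cE^1$~\cite{GZ}.
\item[(B)] If $\theta\ge0$ and $(x,z)\mapsto U_{\operatorname{Re}z}(x)$ is continuous and $\om_0$-psh on $X\times\C$, then $t\mapsto\opL_\theta(U_t)$ is convex~\cite{BP,Bern}.
\end{itemize}
Let $b$ solve~\eqref{equ:MA}. By Theorem~\ref{thm:DK} and (K), $b\in\cC$. Set $\opE_b=\opE-\opE(b)$ and $\opL_b=\opL_\theta-\opL_\theta(b)$. Then~\eqref{equ:MA} gives
\begin{equation}\label{equ:Lb}
\opL_b(w)=-\tfrac12\log\int_Xe^{-2(w-b)}\MA(b).
\end{equation}

\begin{lem}\label{lem:path}
Let $u\in\cC\cap\PSH_b$ and $T>-\opE_b(u)$. There are $U_t\in\cC\cap\PSH_b$, for $t\in[0,1]$, such that
$$
\sup_X|U_t-b|=O(t),\qquad\opE_b(U_t)\ge-tT,\qquad\opL_b(U_t)\le t\opL_b(u).
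$$
\end{lem}
\begin{proof}
Let $\ell=\inf_X(u-b)$, and choose $N$ with $\opE_b(u)+\ell/N\ge-T$. With the notation of Theorem B, put $U_t=\max_i\{\psi_i+t\la_i\}$. For $t\in[0,1]$ we have $\max\{u,b+t\ell\}\le U_t\le b$, so $U_t\in\PSH_b$ and the first estimate holds. By~\eqref{equ:flag}, and since $\la_0=0$ and $\la_N=\ell$,
$$
\opE_b(U_t)\ge t\,\frac{\la_1+\dots+\la_N}N\ge t\,\big(\opE_b(u)+\ell/N\big)\ge-tT.
$$
Each $\psi_i(x)+\la_i\operatorname{Re}z$ is $\om_0$-psh on $X\times\C$, and hence so is their maximum. As $U_0=b$ and $U_1=u$, the last estimate follows from (B).
\end{proof}

\subsection{Proof of Theorem~\ref{thm:converse}}
Let $u$, $T$ and $U_t$ be as in Lemma~\ref{lem:path}. Expanding~\eqref{equ:Lb} and using (P3), we get
$$
t\opL_b(u)\ge\opL_b(U_t)=\int(U_t-b)\MA(b)+O(t^2)\ge\opE_b(U_t)+O(t^2)\ge-tT+O(t^2).
$$
Divide by $t$, let $t\to0$, and then let $T\to-\opE_b(u)$. This shows that $\opL_b\ge\opE_b$ on $\cC\cap\PSH_b$, and hence on $\cE^1$. In other words, $b$ minimizes $\opD_\theta$.

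Assume now that the solution is unique up to constants, and consider the compact set
$$
\Sigma=\{w\in\PSH_b\mid\opE_b(w)\ge-1\}.
$$
On $\Sigma$, the functional $\opL_b$ is continuous by Corollary~\ref{cor:cont}, and $\opL_b\ge\opE_b\ge-1$. Suppose that $\opL_b(w)=-1$ for some $w\in\Sigma$. Then $\opE_b(w)=-1$ and $w$ minimizes $\opD_\theta$. Proposition~\ref{prop:var} and uniqueness give $w=b$, which contradicts $\opE_b(w)=-1$. Hence $\opL_b\ge-1+\e$ on $\Sigma$, for some $\e\in(0,1)$.

Given $u\in\cC\cap\PSH_b$, apply Lemma~\ref{lem:path} with $T=1-\opE_b(u)\ge1$. Then $U_{1/T}\in\Sigma$, so
$$
\opL_b(u)\ge T\opL_b(U_{1/T})\ge(1-\e)\big(\opE_b(u)-1\big).
$$
Since $u\le b$, we have $\opJ(u)\le\opJ(b)-\opE_b(u)$, and therefore
$$
\opD_\theta(u)-\opD_\theta(b)\ge-\e\opE_b(u)-1\ge\e\opJ(u)-\e\opJ(b)-1.
$$
Thus $\opD_\theta$ is coercive. This proves Theorem~\ref{thm:converse}, and completes the proof of Theorem A.\qed

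\end{document}
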